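# Unique parallel decomposition without termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner and Moller proved that every finite process is uniquely a parallel product of primes modulo strong bisimilarity, and left the infinite case open. The evident obstruction is a reachable factor of the form $q\parallel q\parallel\cdots$. We prove that this is the only obstruction for finite-state, BPP, BPA, PA and pushdown processes, with no normedness assumption. For finite-state processes we detect the obstruction and compute the decomposition in polynomial time. We also show that the unrestricted statement is false: a finitely branching process over five actions avoids the obstruction and has two different prime decompositions.

## 1. Introduction

A *process* is a state of a labelled transition system, taken up to strong bisimilarity. Thus equality of processes means bisimilarity. We write $xy$ for the interleaving composition $x\parallel y$. Its steps are $xy\xrightarrow{a}x'y$ for $x\xrightarrow{a}x'$, and $xy\xrightarrow{a}xy'$ for $y\xrightarrow{a}y'$. This product is associative and commutative, and its unit is the inactive process $\mathrm{nil}$.

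A *derivative* of $x$ is a process reachable from $x$ in zero or more steps. A process is *finite-state* if it has finitely many derivatives and steps. It is *finitely branching* if each derivative has finitely many outgoing steps. It is *normed* if each derivative can reach $\mathrm{nil}$.

We call $x$ a *factor* of $z$ if $z=xy$ for some $y$. A process $p\ne\mathrm{nil}$ is *prime* if $p=xy$ forces $x=\mathrm{nil}$ or $y=\mathrm{nil}$. A *decomposition* of $x$ is a finite multiset of primes with product $x$. Factors range over all processes, not just those definable in some calculus. (To avoid proper classes, fix an arbitrary infinite cardinal bounding the number of derivatives.)

### Previous results

Milner and Moller [12] proved that finite processes have unique decompositions. Moller [13] added communication, and Christensen [2] treated normed recursively defined processes. The most general result is that of Luttik and van Oostrom [11], whose decomposition orders apply to processes that can terminate. There are versions for bounded processes modulo branching and weak bisimilarity [10], and for finite π-calculus processes [9].

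Unique decomposition underlies the decidability of bisimilarity for normed PA [3]. It has been made effective for normed BPP [4, 6] and normed BPA [8]. All these results rely on termination, so they do not cover even a product of two cyclic finite automata that run forever.

Results without termination use semantics that retain more structure than bisimilarity does. Examples are distributed bisimilarity [2] and the geometric semantics of Balabonski and Haucourt [1], who prove unique factorization of cubical areas and indicate an extension to loops.

Some restriction is needed. Let $q^\omega$ be the interleaving of countably many copies of $q$. Milner and Moller observed that the one-state $a$-loop $(a.\mathrm{nil})^\omega$ has no decomposition. They left open a conjecture that a wide class of infinite behaviours decomposes uniquely.

An *ω-factor* is a factor $q^\omega$ with $q\ne\mathrm{nil}$. A process is *derivation-ω-free* if none of its derivatives has an ω-factor. We study the problem in the following form.

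> **The Milner–Moller problem.** Does every derivation-ω-free process, or at least every finite-state one, have a unique decomposition?

I recall this formulation from [12] but have not been able to check its exact wording there. The results below answer both readings and do not depend on the attribution.

### New results

Call $P$ *anchored* if there is a finite set $B$ of processes such that every derivative of $P$ can reach a finite product of elements of $B$, repetitions allowed. All normed, finite-state, BPP, BPA, PA and pushdown processes are anchored (Section 2).

Call $w$ *looping* if there is an action $a$ such that $z\xrightarrow{a}z$ for every derivative $z$ of $w$.

**Theorem 1.** *For a finitely branching anchored process $P$, the following are equivalent.*

*(a) $P$ is derivation-ω-free.*

*(b) Every factor of every derivative of $P$ has exactly one decomposition.*

*If $P$ is finite-state, both are equivalent to:*

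*(c) No derivative of $P$ is looping.*

Thus, among these processes, Theorem 1 determines exactly when unique decomposition holds hereditarily.

**Theorem 2.** *Let $\mathcal N$ be the class of finitely branching processes such that, for each action $a$, every derivative can reach a process with no $a$-step. Then $\mathcal N$ is closed under products and factors, and is the free commutative monoid on its primes.*

No anchoring is assumed in Theorem 2.

**Theorem 3.** *Given a finite transition system with initial state $P$, one can decide in polynomial time whether $P$ is derivation-ω-free. If it is, one can compute its decomposition in polynomial time.*

**Theorem 4.** *There are three distinct finitely branching primes $X_0,X_1,X_2$ over five actions such that $X_1X_1=X_0X_2$ and this product is derivation-ω-free.*

So the answer to the problem is yes for finite-state processes and for the classes listed above, and no in general.

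### Method

One difficulty is that derivation-ω-free processes are not closed under products. Let $x=a.x'+b.x$ and $x'=a.x$, and obtain $y$ from $x$ by exchanging $a$ and $b$. Both $x$ and $y$ satisfy (c). But $xy$ can always perform both actions, so it is the one-state process with an $a$-loop and a $b$-loop.

We classify steps by their effect on all additive functions. Distances to disabling, and the refinement of a partition of transitions by the changes in these distances, come from Jančar's work on BPP [5]; see also [6]. We combine them with a second quantity, the number of times a kind of step can be repeated. These repetition numbers turn out to be the multiplicities of the primes. They let us construct the prime factors even when these are not derivatives of the given process.

## 2. Examples of anchored processes

For a normed process take $B=\emptyset$. For a finite-state process take the set of its derivatives. A product of anchored processes is anchored by the union of their sets.

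**Pushdown processes** (without ε-moves). Let $B$ consist of the configurations with exactly one stack symbol. From any configuration, move to a reachable configuration of least stack height. If its stack is empty, it is $\mathrm{nil}$. Otherwise it is $qX\beta$ with $\beta$ never exposed, so it is bisimilar to $qX\in B$.

**PA processes**, which include BPA and BPP. These are terms built from the empty term and variables by sequential and parallel composition, with finitely many rules $X\xrightarrow{a}t$. Let $B$ consist of the subterms of the initial term and of the right-hand sides. In a reachable term, every variable and every right operand of a sequential composition belongs to $B$.

By structural induction, each term with this property can reach a product of elements of $B$. The only nontrivial case is a sequential composition $t\cdot s$. If $t$ can terminate, then $t\cdot s$ can reach $s\in B$. Otherwise $t\cdot s$ is bisimilar to $t$, and the induction hypothesis applies.

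Pushdown and PA processes are also finitely branching.

## 3. Stable typings and nets

Let $S$ be a set of processes closed under derivatives. A *typing* of $S$ is a partition of its steps into nonempty classes, called *types*, such that steps of the same type have the same label. Let $T(x)$ be the set of types of the steps leaving $x$.

For a type $t$, define two functions $S\to\mathbb N\cup\{\infty\}$:

- $d_t(x)$ is the least length of a path from $x$ to some $x'$ with $t\notin T(x')$, and is $\infty$ if there is no such path.
- $r_t(x)$ is the supremum of the lengths of paths from $x$ consisting only of steps of type $t$.

Each of them is positive at $x$ exactly when $t\in T(x)$. We say that $t$ is

- *persistent at $x$* if $d_t(x)=\infty$, that is, if every derivative of $x$ has a step of type $t$;
- *lasting* if it is persistent at some element of $S$;
- *consuming* if $r_t$ is finite everywhere on $S$.

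A consuming type is not lasting.

A *potential* is a function $f:S\to\mathbb N$ whose change $f(x')-f(x)$ along a step depends only on the type $t$ of that step. We write this change as $\Delta_tf$. The typing is *stable* if $d_t$ is a potential for every non-lasting $t$, and $r_t$ is a potential for every consuming $t$.

For the rest of this section, fix a stable typing and put
$$\Pi=\{r_t : t\text{ consuming}\}.$$
This is a set of functions, so different types may give the same element. Say that $r\in\Pi$ *owns* $t$ if $r(x)>0$ implies $t\in T(x)$ for all $x\in S$. In particular, $r_t$ owns $t$.

**Lemma 5.**

1. *If $f$ is a potential and $\Delta_tf<0$, then $t$ is consuming and $r_t\le f$.*
2. *If $t$ is consuming, then $\Delta_tr_t=-1$.*
3. *If $r\in\Pi$ owns a consuming type $t$, then $\Delta_tr<0$.*
4. *If $r\in\Pi$ and $\Delta_tr<0$, then $t$ is consuming and $r=r_t$.*
5. *If $t\in T(x)$ is not lasting, then $t$ is owned by some $r\in\Pi$ with $r(x)>0$.*

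*Proof.* (1) Each step of type $t$ lowers the nonnegative integer $f$ by at least one.

(2) Choose $x$ with $t\in T(x)$. The first step of a longest $t$-path from $x$ lowers $r_t$ by exactly one.

(3) Choose $x$ with $r(x)>0$. If $\Delta_tr\ge0$, then $r$ stays positive along $t$-steps, so such steps remain available forever. This contradicts $r_t(x)<\infty$.

(4) Write $r=r_u$. By (1), $t$ is consuming and $r_t\le r_u$. Hence $r_t$ owns $u$. By (3), $\Delta_ur_t<0$. By (1) again, $r_u\le r_t$.

(5) Let $u$ be the type of the first step of a shortest path from $x$ that disables $t$. Then $\Delta_ud_t=-1$, so $u$ is consuming and $r_u\le d_t$. Thus $r_u$ owns $t$, and $r_u(x)>0$. ∎

We now build a transition system, the *net*. Its states are the *markings* $\mu:\Pi\to\mathbb N$. Put $\delta_t=(\Delta_tr)_{r\in\Pi}$. A type $t$ is *enabled* at $\mu$ if it is lasting, or if it is owned by some $r$ with $\mu(r)>0$. In that case there is a step from $\mu$ to $\mu+\delta_t$, carrying the label of $t$.

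The target of this step is a marking. Indeed, suppose $\delta_t(r)<0$. By parts (4) and (2) of Lemma 5, $t$ is consuming, $r=r_t$, and $\delta_t(r)=-1$. Then $t$ is not lasting, and by (3) and (4) its only owner is $r$. Hence $\mu(r)\ge1$.

Write $\langle\mu\rangle$ for the process of the marking $\mu$. For $x\in S$, put $m(x)=(r(x))_{r\in\Pi}$.

**Lemma 6.**

1. *$\langle\mu+\nu\rangle=\langle\mu\rangle\langle\nu\rangle$ and $\langle0\rangle=\langle0\rangle^\omega$. If $\mu\ne0$, then $\langle\mu\rangle\ne\mathrm{nil}$. Also, $\langle0\rangle=\mathrm{nil}$ if and only if no type is lasting.*

*Now let $x\in S$, and suppose that every lasting type is persistent at $x$.*

2. *$z=\langle m(z)\rangle$ for every derivative $z$ of $x$. If $\mu\le m(x)$, then the number of markings reachable from $\mu$ is at most the number of derivatives of $x$.*
3. *If some type is lasting, then $x$ has an ω-factor. If in addition $x$ is finite-state, then $x$ is looping.*

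*Proof.* (1) A type is enabled at a sum of markings exactly when it is enabled at one of the summands. So summation is a bisimulation from pairs of markings to markings. The same holds for infinite sequences of markings of which almost all are zero. Every $r\in\Pi$ owns some type, and the types enabled at $0$ are the lasting ones. This gives the remaining assertions.

(2) By the hypothesis and Lemma 5(5), $T(z)$ is exactly the set of types enabled at $m(z)$. A step $z\to z'$ of type $t$ satisfies $m(z')=m(z)+\delta_t$. Hence the pairs $(z,m(z))$ form a bisimulation, and every marking reachable from $m(x)$ has the form $m(z)$. Adding $m(x)-\mu$ injects the markings reachable from $\mu$ into those reachable from $m(x)$.

(3) We have $x=\langle m(x)+0\rangle=x\langle0\rangle^\omega$ with $\langle0\rangle\ne\mathrm{nil}$.

Let $t$ be lasting. There is an infinite $t$-path from $x$, along which $m$ takes the values $m(x)+k\delta_t$. If $x$ is finite-state, this forces $\delta_t=0$. Every derivative $z$ of $x$ has a $t$-step, and by (2) that step leads to $\langle m(z)\rangle=z$. ∎

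## 4. A criterion for unique decomposition

A set $D$ of processes is *hereditary* if it is closed under derivatives and factors. The set $D(P)$ of all factors of derivatives of $P$ is hereditary. A *weight* on $D$ is a function $f:D\to\mathbb N$ such that
$$f(xy)=f(x)+f(y)\qquad\text{whenever }xy\in D.$$

A family $W$ of weights induces a typing of $D$: two steps have the same type if they have the same label and each $f\in W$ changes by the same amount along both. The *canonical typing* is the one induced by all weights.

**Lemma 7.** *For a typing induced by weights, and for $xy\in D$,*
$$T(xy)=T(x)\cup T(y),\qquad d_t(xy)=d_t(x)+d_t(y),\qquad r_t(xy)=r_t(x)+r_t(y).$$
*Consequently $d_t$ and $r_t$ are weights whenever they are finite everywhere, and the canonical typing is stable.*

*Proof.* By additivity, a step $x\xrightarrow{a}x'$ has the same type as $xy\xrightarrow{a}x'y$. So the paths from $xy$, with their types, are exactly the interleavings of paths from $x$ and from $y$. Moreover, $t\notin T(x'y')$ holds exactly when $t\notin T(x')$ and $t\notin T(y')$. The formulas follow. Every weight is a potential for the canonical typing, which gives stability. ∎

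In particular, a lasting type of $D(P)$ is persistent at some derivative of $P$.

**Proposition 8.** *Let $P$ be finitely branching. Suppose the canonical typing of $D(P)$ has no lasting type. Then every $x\in D(P)$ is finitely branching and has exactly one decomposition.*

*Proof.* By Lemmas 6 and 7, $m$ is additive and $x=\langle m(x)\rangle$ for all $x\in D(P)$.

Some product $xy$ is a derivative of $P$, so $T(x)\subseteq T(xy)$ is finite. Each $t\in T(x)$ determines a single successor $\langle m(x)+\delta_t\rangle$. This gives finite branching.

Since $T(x)$ is finite, $m(x)$ has finite support. So $|m(x)|=\sum_{r\in\Pi}r(x)$ is a weight, and it vanishes only at $\mathrm{nil}$. Induction on $|m(x)|$ shows that $x$ has a decomposition.

If $p\in D(P)$ is prime, then $m(p)$ is a unit vector $e_r$, since otherwise Lemma 6(1) would split $p$. Now let $x=p_1\cdots p_k$ be any decomposition. Then $m(x)=m(p_1)+\dots+m(p_k)$ expresses $m(x)$ as a sum of unit vectors, which is possible in only one way up to order. Since $p_i=\langle m(p_i)\rangle$, the multiset of the $p_i$ is determined by $x$. ∎

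**Proof of Theorem 2.** A product can reach a state with no $a$-step exactly when both factors can. So $\mathcal N$ is closed under products, and its disabling condition passes to factors.

If $P\in\mathcal N$, no type can be persistent at a derivative of $P$, because the label of that type can be disabled. Proposition 8 then shows that the factors of $P$ lie in $\mathcal N$ and that $P$ has exactly one decomposition. ∎

We shall also need a way to extend weights. A *face* of a hereditary set $D$ is a subset $F$ such that, for $xy\in D$, we have $xy\in F$ if and only if $x\in F$ and $y\in F$.

**Lemma 9.** *Let $F$ be a face of $D$, and let $\widehat F$ be the set of elements of $D$ that can reach $F$. Then $\widehat F$ is a face. Every additive function $f:F\to\mathbb N$ extends to an additive function on $\widehat F$, namely*
$$\hat f(x)=\min\{f(z): z\text{ is the end of a shortest path from }x\text{ to }F\}.$$

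*Proof.* Let $L(x)$ be the set of pairs $(k,f(z))$ such that $x$ reaches $z\in F$ in $k$ steps. Since $F$ is a face, $L(xy)=L(x)+L(y)$ for $xy\in D$. So $L(xy)$ is nonempty exactly when both summands are. In that case its lexicographic minimum is the sum of their lexicographic minima. The second coordinate of this minimum is $\hat f$. ∎

## 5. Proof of Theorem 1

If (b) holds, no derivative has an ω-factor $E$, because $E=EE$ and $E\neq\mathrm{nil}$ contradict unique decomposition of $E$. Thus (b) implies (a).

A looping process $w$ satisfies $w=w\,(a.\mathrm{nil})^\omega$ for some $a$. Thus (a) implies (c).

It remains to derive (b) from (a), and also from (c) when $P$ is finite-state. We treat the two cases together.

### 5.1 Terminal processes

Write $x\preceq w$ if $x$ can reach a factor of $w^n$ for some $n\ge1$. Clearly $x\preceq xy$, and $x\preceq x'$ for every derivative $x'$ of $x$.

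The relation is transitive. Suppose $x$ reaches a factor $z$ of $y^n$, and $y$ reaches a factor $u$ of $w^k$. Then $y^n$ reaches $u^n$. So some derivative of $z$ is a factor of $u^n$, and hence of $w^{kn}$.

Also, $xy\preceq w$ holds if and only if $x\preceq w$ and $y\preceq w$. It follows that
$$M_w=\{x : x'\preceq w\text{ for every derivative }x'\text{ of }x\}$$
is hereditary and closed under products. Call $w$ *terminal* if $w\in M_w$.

**Lemma 10.** *Let $w$ be terminal. Suppose that $w$ has no ω-factor, or that $w$ is finite-state and not looping. Then the canonical typing of $M_w$ has no lasting type.*

*Proof.* Suppose a type $t$ is not persistent at $w$, and choose a derivative $w'$ of $w$ with $t\notin T(w')$. Every $x\in M_w$ satisfies $x\preceq w\preceq w'$, so it reaches a factor $z$ of some $(w')^n\in M_w$. By Lemma 7,
$$T(z)\subseteq T((w')^n)=T(w').$$
Thus $t$ is not persistent at $x$.

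So every lasting type is persistent at $w$. By Lemma 6(3), there is no lasting type. ∎

Let $B$ anchor $P$, and let $B^*$ be the set of finite products of elements of $B$. If two such products use the same subset of $B$, each is a factor of a power of the other. So $B^*$ meets only finitely many equivalence classes of the preorder $\preceq$. Since $M_w$ depends only on the class of $w$, the set
$$\mathcal M(P)=\{M_w : w\in B^*\text{ is a terminal derivative of }P\}$$
is finite.

**Lemma 11.** *Every derivative $z$ of $P$ can reach a terminal element of $B^*$.*

*Proof.* Among the derivatives of $z$ that lie in $B^*$, choose a $\preceq$-maximal one, $w$. Any derivative $w'$ of $w$ reaches some $w''\in B^*$. Then $w\preceq w'\preceq w''$, and maximality gives $w''\preceq w$. Hence $w'\preceq w$. ∎

### 5.2 The induction

Fix $B$. We prove by induction on $|\mathcal M(P)|$ that the canonical typing of $D=D(P)$ has no lasting type. Proposition 8 then gives (b). Note that all hypotheses on $P$ pass to its derivatives.

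Suppose $t$ is a lasting type of $D$. By Lemma 11, it is persistent at a terminal derivative $w\in B^*$ of $P$. The set $F=M_w\cap D$ is a face of $D$ containing all derivatives of $w$. Let $\widehat F$ be as in Lemma 9.

**Claim 1.** *If $x\in D\setminus\widehat F$, then every factor of $x$ has exactly one decomposition.*

Choose a derivative $P'=xy$ of $P$. Since $\widehat F$ is a face, $P'\notin\widehat F$. So no derivative of $P'$ lies in $M_w$. A terminal process $v$ lies in $M_v$, and therefore $M_w\notin\mathcal M(P')$. Thus $\mathcal M(P')\subsetneq\mathcal M(P)$. The induction hypothesis and Proposition 8, applied to $P'$, prove the claim.

**Claim 2.** *For every weight $f$ on $M_w$ there is a weight $g$ on $D$ that agrees with $f$ on $F$.*

Lemma 9 extends $f|_F$ to an additive function $\hat f$ on $\widehat F$. Put $g=\hat f$ on $\widehat F$. For $x\in D\setminus\widehat F$, take its unique decomposition $x=p_1\cdots p_k$ and put
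$$g(x)=\sum_{i\,:\,p_i\in\widehat F}\hat f(p_i).\tag{$*$}$$

Let $xy\in D$. If $xy\in\widehat F$, then $g(xy)=g(x)+g(y)$ because $\hat f$ is additive.

If $xy\notin\widehat F$, then $x$, $y$ and $xy$ have unique decompositions by Claim 1. Formula $(*)$ holds for all three. Indeed, if one of them lies in $\widehat F$, so do all its prime factors, and $(*)$ follows from additivity of $\hat f$. The decomposition of $xy$ is the multiset union of those of $x$ and $y$, so again $g(xy)=g(x)+g(y)$. This proves the claim.

Every derivative of $w$ has a step of type $t$. All these steps have the same label. By Claim 2, every weight on $M_w$ changes by the same amount along all of them. So they belong to a single canonical type of $M_w$, and that type is persistent at $w$. This contradicts Lemma 10 and completes the proof of Theorem 1. ∎

**Corollary 12.** *Let $P$ be finitely branching, anchored and derivation-ω-free. If $xz=yz\in D(P)$, then $x=y$. If $P$ is finite-state with $n$ derivatives, every element of $D(P)$ is finite-state with at most $n$ derivatives.*

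*Proof.* Cancellation follows from unique decomposition. If $xy$ is a derivative of $P$, then $x'\mapsto x'y$ injects the derivatives of $x$ into those of $P$. ∎

## 6. Proof of Theorem 3

First minimize the reachable part of the input modulo bisimilarity, which takes polynomial time [7]. Its states now form the set $S$ of derivatives of $P$. A *bottom component* is a strongly connected component that no step leaves.

By Theorem 1(c), $P$ fails to be derivation-ω-free exactly when some bottom component has an action that labels a self-loop at each of its states. This is easy to test. From now on, assume that $P$ is derivation-ω-free.

### 6.1 Refinement

Given a typing of $S$, the procedure **Refine** repeats the following round until no type is split.

> Compute $d_t$ and $r_t$ for every current type $t$. Split the types according to the changes of all those functions that are finite everywhere on $S$.

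Each $d_t$ is a shortest-path computation. The function $r_t$ is finite everywhere exactly when the $t$-steps form an acyclic graph, and it is then a longest-path computation in that graph. Every round but the last increases the number of types, which is at most the number of steps. So Refine runs in polynomial time, and its output is stable.

**Lemma 13.** *Suppose the initial typing is the restriction to $S$ of a typing induced by weights on $D(P)$. Suppose also that the output of Refine has no lasting type. Then, in the net of the output typing,*
$$z=\prod_{r\in\Pi}\langle e_r\rangle^{r(z)}$$
*is the decomposition of $z$, for every $z\in S$. It can be computed in polynomial time.*

*Proof.* Suppose the current typing is induced by weights. By Lemma 7, each $d_t$ and $r_t$ is the restriction of an additive function $D(P)\to\mathbb N\cup\{\infty\}$. If such a function is finite on $S$, it is finite on $D(P)$, because every element of $D(P)$ is a factor of an element of $S$. By induction, all typings produced by Refine are induced by weights. In particular, each $r\in\Pi$ extends to a weight $\tilde r$ on $D(P)$. Fix one such extension for each $r$.

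Lemma 6 gives the displayed equation, whose right side has $|m(z)|$ factors different from $\mathrm{nil}$. By Theorem 1, these factors are all prime provided that $z$ has at most $|m(z)|$ prime factors, counted with multiplicity. We verify this bound.

Let $z=py$ with $p$ prime, and let $s$ be the type of some step of $p$. Then $0<d_s(p)<\infty$, so some step $p\to p'$ lowers $d_s$. The step $z\to p'y$ of $S$ also lowers $d_s$. By Lemma 5(1,2), it lowers some $r\in\Pi$. Hence $\tilde r(p)>\tilde r(p')\ge0$.

So the weight $\sum_{r\in\Pi}\tilde r$ is at least $1$ on every prime factor of $z$. Its value at $z$ is $|m(z)|$, which gives the bound.

Finally, ownership can be read off from $S$. By Lemma 6(2), at most $|S|$ markings are reachable from each $e_r$, so the primes can be constructed explicitly. ∎

It remains to find a suitable initial typing. The typing by labels may have lasting types, so we treat the bottom components first.

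### 6.2 Recurrent processes

Call a process *recurrent* if it is reachable from each of its derivatives. Derivatives and products of recurrent processes are recurrent. The recurrent elements of $S$ are the states of the bottom components.

**Lemma 14.** *The set $R$ of recurrent elements of $D(P)$ is a face, and every element of $D(P)$ can reach $R$.*

*Proof.* The second assertion follows from Corollary 12. For the first, it suffices to show that if $w\in R$ has decomposition $p_1\cdots p_k$, then each $p_i$ is recurrent.

No $p_i$ can reach $\mathrm{nil}$. Otherwise, writing $w=p_iy$, the process $y$ would be a derivative of $w$ and so could reach $p_iy$. Then $w$ would have the infinitely many distinct derivatives $p_i^jy$.

Let each $p_i$ run to a recurrent derivative, and then let the product return to $w$. This gives $w=p_1'\cdots p_k'$, where each $p_i'$ is a recurrent derivative of $p_i$ and so is not $\mathrm{nil}$. By unique decomposition, the $p_i'$ are the primes $p_1,\dots,p_k$ in some order. ∎

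### 6.3 The algorithm

**Phase 1.** Run Refine on each bottom component separately, starting from the typing by labels. In a strongly connected system, a lasting type is persistent at every state. So by Lemma 6(3) the output has no lasting type.

Lemma 13, applied with a state of the component in place of $P$, decomposes every state of the component. Identify equal primes by bisimilarity tests. We obtain polynomially many primes $q$, together with the multiplicity $v_q(z)$ of each $q$ in each recurrent $z\in S$.

**Phase 2.** Each multiplicity function $v_q$ is additive on $R$. By Lemmas 9 and 14, it extends to a weight $\hat v_q$ on $D(P)$. The values of $\hat v_q$ on $S$ are obtained by shortest-path computations in $S$. Type the steps of $S$ by their labels and by the changes of all the $\hat v_q$.

This typing has no lasting type. Such a type would be persistent on a bottom component. It could be repeated forever in a finite set, so it would change no $\hat v_q$. The functions $v_q$ separate the recurrent states of $S$. So the type would give a self-loop at every state of that component, which we have excluded.

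A refinement of this typing has no lasting type either. Run Refine on it and apply Lemma 13 with $z=P$. ∎

## 7. Proof of Theorem 4

Use the actions $a,b,c,e_0,e_1$. The states are $X(n,h,i)$ with $n,i\in\mathbb N$ and $h\in\{n,n+1\}$. The steps leaving $X(n,h,i)$ are as follows.

| Rule | Label | Target | Condition |
|---|---|---|---|
| 1 | $a$ | $X(n,h,i+j)$ | $1\le j\le h$ |
| 2 | $c$ | $X(n,h,i-1)$ | $i>0$ |
| 3 | $b$ | $X(n,n+1,i)$ | none |
| 4 | $b$ | $X(n,h,i)$ | $n$ even and $i>0$ |
| 5 | $e_{n\bmod 2}$ | $X(n+1,n+1,i)$ | none |

This system is finitely branching. Put $X_i=X(0,0,i)$ and $P=X_1X_1$.

The idea is that a unit of the counter $i$ can be moved between two components without being noticed. Rule 4 prevents this unit from being a process in its own right.

### 7.1 The equation

Give the pair $\big(X(n,h,i),X(n',h',i')\big)$ the *signature*
$$(n,n',H,I)=(n,\ n',\ \max(h,h'),\ i+i').$$
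We check that the signature determines the labelled steps to other signatures.

- Rule 1 adds any of $1,\dots,H$ to $I$.
- Rule 2 subtracts $1$ from $I$ when $I>0$.
- Rule 3 in the first component replaces $H$ by $\max(H,n+1)$, because $h\le n+1$. Rule 5 does the same and also increments $n$. The second component is symmetric.
- Rule 4 preserves the signature. If $n=n'$, it is available exactly when $n$ is even and $I>0$. If $n<n'$, then $n+1\le H$, so rule 3 already provides a $b$-step preserving the signature, and rule 4 adds nothing. The case $n>n'$ is symmetric.

Thus equality of signatures is a bisimulation. In particular, $X_1X_1=X_0X_2$.

### 7.2 Three invariants

For $z\in D(P)$, define:

- $I(z)$, the greatest length of a $c$-path from $z$;
- $\varepsilon(z)$, the greatest length of an $e_0$-path from $z$ plus the greatest length of an $e_1$-path from $z$;
- $H(z)=\sup\big(\{0\}\cup\{I(z')-I(z): z\xrightarrow{a}z'\}\big)$.

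The functions $I$ and $\varepsilon$ are additive, and $H(xy)=\max(H(x),H(y))$. At $X(n,h,i)$ the values of $I,\varepsilon,H$ are $i,1,h$. So all three are finite on $D(P)$, and $X_0,X_1,X_2$ are distinct.

### 7.3 The three processes are prime

Let $X_i=UV$ with $i\in\{0,1,2\}$. Since $\varepsilon(X_i)=1$, we may assume $\varepsilon(V)=0$. Then $V$ has no $e_0$-step or $e_1$-step. Following rule 5 therefore gives derivatives $U_n$ of $U$ with
$$U_nV=X(n,n,i)\qquad(n\ge0).$$
We show that $V$ has no other step.

It has no $a$-step, because $X_i$ has none.

Suppose $V\xrightarrow{b}V'$. For odd $n$, the only $b$-successor of $X(n,n,i)$ has $H=n+1$. Since $H(U_n)\le n$, we get $H(V')=n+1$ for every odd $n$, which is impossible.

Suppose $V$ has a $c$-step, so that $k=I(V)\ge1$. Let $\bar U$ and $\bar V$ be the ends of longest $c$-paths from $U$ and $V$. Then $\bar UV=X_k$ and $\bar U\bar V=X_0$.

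By rule 4, $X_k$ has a $b$-loop. Since $V$ has no $b$-step, this loop comes from a step $\bar U\xrightarrow{b}U'$ with $H(U')=0$. Then $X_0\xrightarrow{b}U'\bar V$ and $H(U'\bar V)=0$. But the only $b$-successor of $X_0$ has $H=1$, a contradiction.

Hence $V=\mathrm{nil}$.

### 7.4 The product is derivation-ω-free

Let $Y(n,j)$ be the process with signature $(n,n,n,j)$. By rules 5 and 2, each derivative of $P$ can reach $Y(n,0)$ for all sufficiently large $n$.

Suppose some derivative of $P$ has a factor $Q^\omega$ with $Q\ne\mathrm{nil}$. All its derivatives then have this factor too. So there is $n_0$ such that
$$Y(n,0)=Y(n,0)\,Q\qquad(n\ge n_0).$$
Additivity gives $I(Q)=\varepsilon(Q)=0$. Hence $Q$ has an $a$-step or a $b$-step.

Every $b$-successor of $Y(n,0)$ has $H=n+1$. A step $Q\xrightarrow{b}Q'$ would therefore give $H(Q')=n+1$ for all $n\ge n_0$, which is impossible.

So there is a step $Q\xrightarrow{a}Q'$. Put $j=I(Q')$. Since $Y(n,0)Q'$ is an $a$-successor of $Y(n,0)$, we have $j\ge1$ and
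$$Y(n,0)\,Q'=Y(n,j)\qquad(n\ge n_0).$$

Fix an even $n\ge n_0$. By rule 4, $Y(n,j)$ has a $b$-loop. Every $b$-step of $Y(n,0)$ raises $H$, so the loop comes from a step $Q'\xrightarrow{b}Q''$ with $H(Q'')\le n$. It follows that
$$Y(n+1,j)\xrightarrow{b}Y(n+1,0)\,Q'',$$
and the target has $H=n+1$. But $n+1$ is odd, so every $b$-successor of $Y(n+1,j)$ has $H=n+2$. This contradiction proves Theorem 4. ∎

## 8. Scope of the results

**Communication.** Theorems 1 and 2 concern interleaving, the operator of [12]. They fail for CCS composition with handshakes, already for finite-state processes. Let
$$x=a.x+b.x+e.\mathrm{nil},\qquad \tilde x=a.\tilde x+b.\tilde x+\tau.\tilde x+e.\mathrm{nil},$$
$$y_1=\bar a.y_1+c.y_2,\qquad y_2=\bar b.y_2+d.y_1.$$
Both $x\mid y_1$ and $x\mid y_2$ already have a $\tau$-loop. Hence $x\mid y_1=\tilde x\mid y_1$, although $x\ne\tilde x$. In all these processes every action can always be disabled, yet cancellation fails.

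**Weaker equivalences.** For branching and weak bisimilarity, uniqueness already fails for normed finite-state processes [10].

**Representation.** Theorem 3 is polynomial in the size of the explicit transition system, which can be exponentially larger than a program describing it. For PA and pushdown processes, Theorem 1 does not assert that the primes are definable in the same formalism.

**An open case.** The process of Theorem 4 has finite but unbounded branching. I do not know whether a uniform bound on branching can replace anchoring in Theorem 1.
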